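\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\dl}{\operatorname{dl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}

\title{On the derived length of $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15, Secondary 20D15, 17B70}
\keywords{Groups of maximal class, character degrees, derived length, graded Lie algebras, filiform Lie algebras}

\begin{document}

\begin{abstract}
We investigate commutator subgroups in a finite $p$-group $G$ of maximal class by means of graded filiform Lie algebras with lacunas in grading. The derived length of a $p$-group is conjectured to be at most logarithmic in the number $|\cd(G)|$ of its irreducible character degrees. Keller, Ragan and Tims proposed the normally monomial groups of maximal class as a test case, and obtained a linear bound for them. We settle this case: $\dl(G)<\log_2|\cd(G)|+7$. The coefficient of the logarithm is best possible. The result follows from a bound that holds for all groups of maximal class, with commutator subgroups of normal subgroups counted in place of character degrees.
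\end{abstract}

\maketitle

\section{Introduction}

Much work has gone into comparing the derived length $\dl(G)$ of a finite solvable group with the size of the set $\cd(G)$ of degrees of its irreducible complex characters; see, for instance, \cite{isaacs}, \cite{keller}, \cite{KRT}. For $p$-groups Taketa's theorem gives a linear bound, and a logarithmic one is expected.

A group of order $p^n$ is {\it of maximal class} if its nilpotency class is $n-1$. A finite group is {\it normally monomial} if each of its irreducible characters is induced from a linear character of a normal subgroup. Groups with both properties have unbounded derived length \cite{KLG}. In \cite{KRT} they were put forward as the first class on which to attack the logarithmic bound. We prove that bound for this class. For general $p$-groups, and for groups of maximal class that are not normally monomial, we leave the conjecture open.

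Our method comes from the work of Barron, Kerner and Tvalavadze \cite{BKT} on graded Lie algebras of maximal class. They follow the central extensions that come after a long stretch of zero brackets. The Leibniz rule makes the new structure constants polynomial, and the Jacobi identity forces more of them to vanish than a polynomial allows. We run this argument over $\F_p$, in a family of graded algebras attached to the normal subgroups of the quotients of one group.

In Section \ref{degrees} we express character degrees through commutator subgroups and recall the example that shows our bound to be sharp. In Section \ref{structure} we bound the derived length. The classical facts that we need are listed in Appendix \ref{app}. The main results are Theorems \ref{Main} and \ref{Jumps}.

\section{Commutator subgroups and character degrees}\label{degrees}

Throughout this section $G$ is a group of maximal class of order $p^n$, $n\ge4$. We write $[u,g]=u^{-1}u^g$.

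\subsection{General properties}
For $i\ge2$ let $P_i$ be the $i$-th term of the lower central series of $G$, and let $P_1=C_G(P_2/P_4)$. Then $|G:P_i|=p^i$ for $1\le i\le n$, $P_i=1$ for $i\ge n$, and $[P_i,P_j]\le P_{i+j}$. Every normal subgroup of index at least $p^2$ is one of the $P_i$. Hence for $a\ge1$ we can define $\nu(a)\le n$ by
\[ P_a'=P_{\nu(a)}. \]
Since $P_a/P_{a+1}$ is cyclic, $P_a'=[P_a,P_{a+1}]$. In particular $\nu(1)\ge4$.

\begin{Definition}
An integer $t\ge1$ is a {\bf jump} of $G$ if $P_t'\ne P_{t+1}'$. The number of jumps is denoted by $m(G)$.
\end{Definition}

Thus $m(G)$ is the number of distinct nontrivial groups among $P_1',P_2',\dots$. For $4\le k\le n$ the quotient $G/P_k$ is again of maximal class. Its jumps are the jumps $t$ of $G$ with $\nu(t)<k$, and they keep their values of $\nu$.

\subsection{Normally monomial groups}
The following description is known in substance (compare \cite{KRT}). We include the short proof.

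\begin{Proposition}\label{cd}
If $G$ is normally monomial, then
\[ \cd(G)=\{1,p\}\cup\{p^{t+1}:\ t \text{ is a jump of } G\}. \]
In particular $|\cd(G)|=m(G)+2$.
\end{Proposition}

\begin{proof}
The degrees $1$ and $p$ occur in $G/P_3$. Let $\chi$ be a nonlinear irreducible character, with kernel $P_k$. It is induced from a linear character of a normal subgroup $A$. Then $A\ge P_k$, the group $A/P_k$ is abelian, and $\chi(1)=|G:A|$.

Suppose $\chi(1)>p$. Then $A=P_{t+1}$ with $t\ge1$. By It\^o's theorem $P_t/P_k$ is not abelian, so $t$ is a jump.

Conversely, let $t$ be a jump and $k=\nu(t)+1\ge5$. The centre of $G/P_k$ has order $p$, so there is an irreducible $\chi$ with kernel $P_k$. Take $A$ as above. If $A$ were maximal, it would centralize $P_2/P_4$ and so equal $P_1$. This is impossible, because $P_t/P_k$ is not abelian. For the same reason $A=P_a$ with $a\ge t+1$. Since $P_{t+1}/P_k$ is abelian, It\^o's theorem gives $a\le t+1$. Hence $\chi(1)=p^{t+1}$.
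\end{proof}

\begin{Example}[see \cite{KLG}]\label{witt}
Let $p\ge5$. Consider the Lie algebra over $\F_p$ with basis $x_1,\dots,x_p$ and products $[x_i,x_j]=(j-i)x_{i+j}$, where $x_k=0$ for $k>p$. It has class $p-1$, so the Lazard correspondence turns it into a group $G$ of maximal class. Let $W_i$ be the subgroup corresponding to the span of the $x_j$, $j\ge i$. Then $P_a=W_{a+1}$ and $W_i'=W_{2i+1}$.

Let $\chi$ be irreducible with kernel $W_{k+1}$, $k\ge3$. The subgroup $A=W_{\lceil k/2\rceil}$ is abelian modulo $W_{k+1}$, and a constituent $\theta$ of $\chi_A$ is nontrivial on $W_k$. If $g\in W_i\setminus W_{i+1}$ with $i<k/2$, then the commutator of $g$ and $x_{k-i}\in A$ generates $W_k/W_{k+1}$. Hence $g$ moves $\theta$. By Clifford's theorem $\chi=\theta^G$, and so $G$ is normally monomial.

The jumps are $1,\dots,(p-3)/2$, and $G^{(d)}=W_{2^{d+1}-1}$. Therefore
\[ |\cd(G)|=\frac{p+1}{2},\qquad \dl(G)=\lfloor\log_2(p+1)\rfloor>\log_2|\cd(G)|. \]
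\end{Example}

\section{Structure of groups of maximal class with few jumps}\label{structure}

By Taketa's theorem \cite[Chapter 5]{isaacs}, $\dl(G)\le|\cd(G)|$ for every finite $p$-group. For a solvable group, Keller \cite{keller} bounded the derived length modulo the Fitting subgroup by a logarithmic function of $|\cd(G)|$. This directs attention to $p$-groups, for which the following is expected (see \cite{KRT}).

\par\medskip
\noindent{\bf Conjecture.} There are constants $C_1,C_2$ such that $\dl(G)\le C_1\log|\cd(G)|+C_2$ for every finite $p$-group $G$.
\par\medskip

For the test case, the best earlier bound known to us is due to Keller, Ragan and Tims.

\begin{Theorem}[\cite{KRT}]\label{linear}
If $G$ is a normally monomial $p$-group of maximal class, then $\dl(G)\le\frac12|\cd(G)|+\frac{11}{2}$.
\end{Theorem}

We prove the conjecture for these groups.

\begin{Theorem}\label{Main}
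Let $G$ be a normally monomial $p$-group of maximal class. Then
\[ \dl(G)<\log_2|\cd(G)|+7. \]
More precisely, if $|\cd(G)|\ge3$, then $\dl(G)\le\lceil\log_2(|\cd(G)|-2)\rceil+6$.
\end{Theorem}

The second bound is never weaker than Theorem \ref{linear}. By Example \ref{witt}, the coefficient of the logarithm cannot be lowered. We derive Theorem \ref{Main} from a statement that involves no hypothesis on characters.

\begin{Theorem}\label{Jumps}
Let $G$ be any group of maximal class of order $p^n$, $n\ge4$, with $m=m(G)\ge1$. Then
\[ \dl(G)\le\lceil\log_2m\rceil+6. \]
If $n\le p$, the constant $6$ can be replaced by $5$.
\end{Theorem}

\subsection{Graded Lie algebras with lacunas}\label{graded}

In subsections \ref{graded} and \ref{zeros}, $G$ is of maximal class, $|G|=p^n$, and $P_1$ is not abelian, so that $n\ge5$. We fix elements $s,s_1,s_2,\dots$ as in (A1) of Appendix \ref{app}.

Let $a\ge1$ be such that $P_a$ is not abelian. Let $c_a\ge0$ be the largest integer with
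\[ [P_i,P_j]\le P_{i+j+c_a}\quad\text{for all } i,j\ge a. \]
Give $P_i/P_{i+1}$ the degree $i+c_a$. By (A5), commutation makes
\[ L^a=\bigoplus_{i\ge a}P_i/P_{i+1} \]
a graded Lie algebra over $\F_p$. Let $e_i$ be the image of $s_i$, and put $N_a=n-1-c_a$. We define structure constants by
\[ [e_i,e_j]=\la^a_{ij}\,e_{i+j+c_a},\qquad i,j\ge a,\quad i+j\le N_a. \]
They satisfy $\la^a_{ii}=0$ and $\la^a_{ij}=-\la^a_{ji}$. By the maximality of $c_a$, they are not all zero.

The number $c=c_1$ is the {\it degree of commutativity} of $G$, and the constants $\la_{ij}=\la^1_{ij}$ are a standard tool \cite{blackburn}, \cite{LGM76}. We also write
\[ N=N_1,\qquad q=c+1,\qquad f_i=\la_{i,1}\quad(1\le i\le N-1). \]
The number $c_a$ may be much larger than $c$. In that case $L^1$ does not see the commutators of $P_a$, which is why we need all the algebras $L^a$. The next lemma ties them together.

\begin{Lemma}\label{rules}
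For $i,j\ge a$ we have
\begin{align}
\la^a_{ij}&=\la^a_{i+1,j}+\la^a_{i,j+1} &&\text{if } i+j+1\le N_a,\label{LR}\\
f_{i+j+c_a}\,\la^a_{ij}&=f_i\,\la^a_{i+q,j}+f_j\,\la^a_{i,j+q} &&\text{if } i+j+q\le N_a.\label{FR}
\end{align}
\end{Lemma}

\begin{proof}
Let $g\in G$ and $r\ge1$ satisfy $[P_i,g]\le P_{i+r}$ for all $i\ge a$. Then $u\mapsto[u,g]$ induces linear maps $P_i/P_{i+1}\to P_{i+r}/P_{i+r+1}$. For $u\in P_i$ and $v\in P_j$,
\[ [u,v]^g=[\,u[u,g],\,v[v,g]\,]\equiv[u,v]\,[[u,g],v]\,[u,[v,g]] \pmod{P_{i+j+c_a+r+1}}. \]
So these maps form a derivation of $L^a$. For $g=s$, $r=1$, it is $e_i\mapsto e_{i+1}$. For $g=s_1$, $r=q$, it is $e_i\mapsto f_ie_{i+q}$. Applying them to $[e_i,e_j]$ gives \eqref{LR} and \eqref{FR}.
\end{proof}

Adjoining the first derivation to $L^a$ gives a graded filiform Lie algebra that lives in degrees $1,a+c_a,a+c_a+1,\dots$. These are the algebras with lacunas studied, in characteristic zero, in \cite{BKT}. Formulas \eqref{first} and \eqref{second} below are the multiplication tables of the first two central extensions considered there.

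\begin{Lemma}\label{start}
There is an integer $l_a\ge a$ with $2l_a+1\le N_a$ such that, for $t=l_a$, the following hold.

{\bf 1.} $\la^a_{ij}=0$ for $i+j\le2t$, and $\beta=\la^a_{t,t+1}\ne0$.

{\bf 2.} $t$ is a jump, and $\nu(t)=2t+1+c_a$.

{\bf 3.} Whenever the left sides are defined,
\begin{align}
\la^a_{i,2t+1-i}&=(-1)^{t-i}\beta,\label{first}\\
\la^a_{i,2t+2-i}&=(-1)^{t-i}(t+1-i)\beta.\label{second}
\end{align}

{\bf 4.} Let $0\le r<p$ and $h=2t+1+r\le N_a$. For $a\le i\le h-a$, the number $(-1)^i\la^a_{i,h-i}$ is the value at $i$ of a polynomial over $\F_p$ of degree exactly $r$.
\end{Lemma}

\begin{proof}
Put $\mu_h(i)=(-1)^i\la^a_{i,h-i}$. Then \eqref{LR} reads
\begin{equation}\label{diff}
\mu_{h+1}(i)-\mu_{h+1}(i+1)=\mu_h(i).
\end{equation}
Take the least $h$ for which $\mu_h$ is not identically zero. By \eqref{diff}, $\mu_h$ is a nonzero constant. Since $\la^a_{ii}=0$, the number $h$ is odd, say $h=2t+1$. This proves {\bf 1} and \eqref{first}. Equation \eqref{diff} and $\la^a_{t+1,t+1}=0$ give \eqref{second}. Part {\bf 4} follows from \eqref{diff} by induction on $r$, because $r<p$.

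Finally, $P_t'=[P_t,P_{t+1}]$ lies in $P_{2t+1+c_a}$, and it does not lie in $P_{2t+2+c_a}$ because $\beta\ne0$. On the other hand $P_{t+1}'\le P_{2t+3+c_a}$. This proves {\bf 2}.
\end{proof}

We write $l=l_1$. Note that $f_i=0$ for $i<2l$, while $f_{2l}\ne0$.

\subsection{Zeros of the structure constants}\label{zeros}

The first lemma says that if the brackets of $L^1$ start late, then $G$ ends soon afterwards. It is the analogue over $\F_p$ of the non-extension lemma in \cite[Section 3.3]{BKT}, with a count of roots in place of the determinant used there. For other inequalities involving $l$ and $c$, see \cite{VL}.

\begin{Lemma}\label{late}
Let $n\le p$ and $l\ge c+2$. Then $n\le\nu(l)+2c+1$.
\end{Lemma}

\begin{proof}
Assume the contrary. Since $\nu(l)=2l+1+c$, this means that
\[ h:=2l+2c+2\le N. \]
Let $0\le r\le c$. There are $2l-2-r$ pairs $(i,j)$ with $i+j=2l+1+r$ and $i,j\le2l-1$, and this number exceeds $r$. All indices are less than $p$. So by Lemma \ref{start}(4), one of these pairs has $\la_{ij}\ne0$. For this pair $f_i=f_j=0$ and $i+j+q\le h$. Then \eqref{FR} gives $f_{2l+1+r+c}=0$.

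Thus $\la_{1,k}=0$ for $2l+1+c\le k\le h-1$. By \eqref{LR} and induction on $i$,
\[ \la_{ik}=0\quad\text{whenever } k\ge2l+1+c \text{ and } i+k\le h. \]
Hence $\la_{i,h-i}=0$ for $1\le i\le c+1$. By skew symmetry it also vanishes for $h-c-1\le i\le h-1$. These are $2c+2$ distinct residues modulo $p$. But the polynomial of Lemma \ref{start}(4) has degree exactly $h-2l-1=2c+1$, a contradiction.
\end{proof}

The second lemma limits the runs of zeros in the sequence $f$. Its model is the bound on constituent lengths in graded Lie algebras of maximal class \cite{CMN}.

\begin{Lemma}\label{runs}
Among $f_1,\dots,f_{N-1}$ there are no $2l+c$ consecutive zeros.
\end{Lemma}

\begin{proof}
Suppose that $f_k=0$ for $u<k\le u+w$, where $w\ge2l+c$ and $u+w\le N-1$. Extend the run to the left as far as possible. Since $f_{2l}\ne0$, we then have $u\ge1$ and $f_u\ne0$.

By \eqref{LR} and induction on $i$,
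\begin{equation}\label{triangle}
\la_{ik}=0\quad\text{whenever } k>u \text{ and } i+k\le u+w+1.
\end{equation}
Consequently $\la_{i+1,u}=\la_{iu}-\la_{i,u+1}=\la_{iu}$ for $i\le w$. In particular $\la_{2l+1+c,u}=\la_{1,u}\ne0$.

As $2l+1+c+u\le u+w+1\le N$, the Jacobi identity for $e_l,e_{l+1},e_u$ in $L^1$ gives
\[ \la_{l,l+1}\la_{2l+1+c,\,u}+\la_{l+1,u}\la_{l+1+u+c,\,l}+\la_{u,l}\la_{u+l+c,\,l+1}=0. \]
The first term is nonzero, while the other two vanish by \eqref{triangle}. This is a contradiction.
\end{proof}

The third lemma shows that a late start in any $L^a$ would produce such a run.

\begin{Lemma}\label{gap}
Let $n\le p$ and $c\ge1$. Suppose that $P_a$ is not abelian and $\nu(l_a)\le n-2$. Then
\[ l_a\le a+2l+2c-2. \]
\end{Lemma}

\begin{proof}
Put $t=l_a$. The hypothesis on $\nu(t)$ says that $2t+2\le N_a$. Let
\begin{equation}\label{range}
t+1\le j\le2t+1-c-a,
\end{equation}
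and put $i=2t+2-q-j$. Then $i\ge a$ and $j-1\ge a$. Since $q\ge2$, we have $i+j\le2t$, and so $\la^a_{i,j-1}=\la^a_{ij}=0$.

Apply \eqref{FR} to the pairs $(i,j-1)$ and $(i,j)$. By \eqref{first} and \eqref{second} we obtain
\begin{align*}
(-1)^qf_i+f_{j-1}&=0,\\
(-1)^q(t+1-i-q)f_i+(t+1-i)f_j&=0.
\end{align*}
Here $t+1-i-q=j-t-1$. Eliminating $f_i$, we get
\[ (t+1-i)\,f_j=(j-t-1)\,f_{j-1}. \]
The integer $t+1-i$ lies between $q$ and $t$, so it is not divisible by $p$. For $j=t+1$ the right side is zero. By induction, $f_j=0$ for all $j$ in the range \eqref{range}.

If the range is nonempty, it has $t+1-c-a$ elements, all at most $N-1$. Then Lemma \ref{runs} gives $t+1-c-a\le2l+c-1$. If the range is empty, this inequality is trivial.
\end{proof}

\begin{Proposition}\label{stable}
Let $n\le p$ and $l\le c+1$. Suppose that no jump $t$ has $\nu(t)=n-1$. If $2^{d-1}\ge4\,m(G)$, then $G^{(d+1)}=1$.
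\end{Proposition}

\begin{proof}
If $c=0$, then $\nu(l)=2l+1\le n-2$, which contradicts (A2). So $c\ge1$. By Lemma \ref{gap}, $l_a\le a+4c$ whenever $P_a$ is not abelian.

Let $t_1<\dots<t_m$ be the jumps. Then $t_1\le l\le c+1$. For $r<m$ put $a=t_r+1$. The group $P_a$ contains $P_{t_{r+1}}$, so it is not abelian, and $l_a$ is a jump greater than $t_r$. Hence $t_{r+1}\le l_a\le t_r+4c+1$. It follows that
\[ t_m+1\le c+2+(m-1)(4c+1)\le4m(c+3)-c-1. \]

On the other hand, $G'=P_2$ and $P_b'\le P_{2b+1+c}$ for all $b\ge1$. By induction,
\[ G^{(d)}\le P_{2^{d-1}(c+3)-c-1}\le P_{t_m+1}. \]
There are no jumps after $t_m$, so $P_{t_m+1}$ is abelian. Thus $G^{(d+1)}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{Jumps}}

By (A4) we may assume that $p\ge7$. Since $m\ge1$, the group $P_1$ is not abelian. Put
\[ n'=\min(n,p),\qquad v=\nu(1),\qquad d=\lceil\log_2m\rceil+3, \]
so that $2^{d-1}\ge4m$.

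Let $4\le k\le n'$. For $k>v$, denote by $c(k)$ and $l(k)$ the invariants $c$ and $l$ of the group $G/P_k$. Call $k$ {\it good} if either $k\le v$, or $G/P_k$ satisfies the hypotheses of Proposition \ref{stable}. The number $4$ is good. Let $K$ be the largest good number.

We first claim that
\begin{equation}\label{low}
G^{(d+1)}\le P_K.
\end{equation}
If $K\le v$, then already $G''\le P_1'\le P_K$. Otherwise \eqref{low} follows from Proposition \ref{stable}, because $m(G/P_K)\le m$.

Next we count the numbers $k$ that are not good. Such a $k$ exceeds $v$, and one of two cases occurs.

\emph{Case 1:} there is a jump $t$ with $\nu(t)=k-1$.

\emph{Case 2:} $l(k)\ge c(k)+2$. Then $t=l(k)$ is a jump of $G$, and Lemma \ref{late}, applied to $G/P_k$, gives $\nu(t)<k\le\nu(t)+2c(k)+1$. Modulo $P_k$ we have $1\ne P_v=[P_1,P_2]\le P_{3+c(k)}$, and so $c(k)\le v-3$.

In both cases $\nu(t)<k\le\nu(t)+2v$ for some jump $t$ of $G$. Hence at most $2mv$ numbers are not good, and
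\begin{equation}\label{top}
n'-K\le2mv.
\end{equation}

Since $G''\le P_v$ and $P_i'\le P_{2i}$ for all $i$, we also have $G^{(d+1)}\le P_{2^{d-1}v}\le P_{4mv}$. Together with \eqref{low} this gives
\[ G^{(d+1)}\le P_b,\qquad b=\max(K,4mv). \]
By \eqref{top}, $3b\ge2K+4mv\ge2n'$.

If $n\le p$, then $2b\ge n$, and so $P_b$ is abelian. Therefore $\dl(G)\le d+2=\lceil\log_2m\rceil+5$.

Let now $n>p$, and let $c$ be the degree of commutativity of $G$ itself. Then $P_b''\le P_{4b+3+3c}$. By (A3),
\[ 4b+3+3c\ge2p+2c\ge n. \]
So $P_b''=1$, and $\dl(G)\le d+3=\lceil\log_2m\rceil+6$. \qed

\subsection{The normally monomial case}

We now prove Theorem \ref{Main}. If $|\cd(G)|\le2$, then $\dl(G)\le2$ by Taketa's theorem. Otherwise $|G|\ge p^4$, and Proposition \ref{cd} gives $m(G)=|\cd(G)|-2\ge1$. Theorem \ref{Jumps} then yields the second bound of Theorem \ref{Main}, which implies the first. \qed

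\begin{Remark}
The hypothesis can be weakened. Let $G$ be of maximal class with $m(G)\ge1$. Suppose that for each jump $t$ the group $G/P_{\nu(t)+1}$ has an irreducible character of degree at least $p^{t+1-e}$, where $e\ge0$ is a fixed integer. By It\^o's theorem that degree is at most $p^{t+1}$. So one degree serves at most $e+1$ jumps, and Theorem \ref{Jumps} gives
\[ \dl(G)<\log_2|\cd(G)|+\log_2(e+1)+7. \]
We have no uniform bound on $e$ for arbitrary groups of maximal class.
\end{Remark}

\appendix

\section{}\label{app}

We state the known results used above. In (A1)--(A4), $G$ is a group of maximal class of order $p^n$, $n\ge4$.

\subsection{Groups of maximal class}\

\smallskip
\noindent(A1) (\cite{blackburn}, \cite[III.14]{huppert}) The subgroup $P_1$ is maximal, and the normal subgroups of index at least $p^2$ are the $P_i$, $i\ge2$. There are elements $s\in G$ and $s_1\in P_1$ such that, with $s_{i+1}=[s_i,s]$, one has $P_i=\langle s_i,P_{i+1}\rangle$ for all $i\ge1$.

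\smallskip
\noindent(A2) (\cite{blackburn}, \cite[III.14]{huppert}) If $n\ge5$, then $G/P_{n-1}$ has positive degree of commutativity. That is, $[P_i,P_j]\le P_{i+j+1}P_{n-1}$ for all $i,j\ge1$.

\smallskip
\noindent(A3) (\cite{FA}) If $p\ge7$ and $P_1$ is not abelian, then the degree of commutativity satisfies $2c\ge n-2p+5$. We use only that $2c\ge n-2p$.

\smallskip
\noindent(A4) (\cite{LGM76}, see also \cite{KLG}) The derived length of $G$ is at most $2$ if $p=2$, and at most $\log_2(3p-3)$ if $p$ is odd. In particular $\dl(G)\le3$ for $p\le5$.

\subsection{Lie rings and characters}\

\smallskip
\noindent(A5) (\cite{lazard}) Let $H=H_1\ge H_2\ge\cdots$ be subgroups with $[H_i,H_j]\le H_{i+j}$. Then commutation makes $\bigoplus H_i/H_{i+1}$ a graded Lie ring. In subsection \ref{graded} we take $H_i=P_{\max(a,\,i-c_a)}$.

\smallskip
\noindent(A6) (It\^o's theorem, \cite[Chapter 6]{isaacs}) The degree of an irreducible character of a finite group divides the index of every abelian normal subgroup.

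\end{document}
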